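\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\newenvironment{stmt}[1]{\par\bigskip\noindent\textbf{#1.} \slshape}{\par\bigskip}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\square$\par\bigskip}

\begin{document}

\title{Schubert presentation of $H^{\ast}(G/T)$\\ from a principal nilpotent element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact $1$--connected simple Lie group with a maximal torus $T$.
We give a short proof of the theorem of Duan and Zhao that presents the
integral cohomology ring $H^{\ast}(G/T)$ by Schubert classes. It uses neither
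machine computation nor the mod $p$ cohomology of $G$. Instead we show that
$H^{\ast}(G/T)$ is the coordinate ring, over $\Z$, of the zero scheme of a
principal nilpotent vector field.

\begin{description}
\item \textsl{Mathematics Subject Classification:} 14M15, 57T15, 17B45.

\item \textsl{Key words:} flag manifolds, Schubert classes, principal nilpotent elements.
\end{description}
\end{abstract}

\section{Introduction}

Let $G$ be a compact $1$--connected simple Lie group of rank $n$, with maximal
torus $T$ and Weyl group $W$. The Schubert classes $s_w$, $w\in W$, are an
additive basis of the integral cohomology $H^{\ast}(G/T)$, and those in
$H^2(G/T)$ are the fundamental weights $\omega_1,\dots,\omega_n$. The weights
generate the rational cohomology ring, but in general not the integral one.
Write $n+m$ for the least number of homogeneous elements that generate
$H^{\ast}(G/T)$. Our purpose is to give a simple proof of the main theorem of
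Duan and Zhao \cite[Theorem 1.2]{DZ}.

\begin{stmt}{Theorem 1.1}
There are Schubert classes $y_{d_j}\in H^{2d_j}(G/T)$, with
$1<d_1<\dots<d_m$, such that
\begin{equation}\label{main}
H^{\ast}(G/T)=\Z[\omega_1,\dots,\omega_n,y_{d_1},\dots,y_{d_m}]/
\langle e_i,f_j,g_j\rangle_{1\le i\le k;\,1\le j\le m}
\end{equation}
for homogeneous polynomials $e_i,f_j,g_j$ with the following properties:

i) $k=n-m$ if $G\neq E_8$, and $k=n-m+2$ if $G=E_8$;

ii) each $e_i$ lies in the ideal $\langle\omega_1,\dots,\omega_n\rangle$;

iii) $f_j=p_jy_{d_j}+\alpha_j$ and $g_j=y_{d_j}^{k_j}+\beta_j$, where
$p_j\in\{2,3,5\}$ and $\alpha_j,\beta_j\in\langle\omega_1,\dots,\omega_n\rangle$.
\end{stmt}

The proof also determines the triples $(d_j,p_j,k_j)$. They are listed in
Table~1, and from Section 3 on we write them as $(d,p(d),k(d))$.

\begin{center}
{\small
\begin{tabular}{l|l}
\hline\hline
$G$ & $(d_j,p_j,k_j)$\\ \hline
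$SU(n+1)$, $Sp(n)$ & none\\
$Spin(2r+1)$, $Spin(2r+2)$ & $(d,2,2^{[\log_2(r/d)]+1})$, $d$ odd, $3\le d\le r$\\
$G_2$ & $(3,2,2)$\\
$F_4$, $E_6$ & $(3,2,2)$, $(4,3,3)$\\
$E_7$ & $(3,2,2)$, $(4,3,3)$, $(5,2,2)$, $(9,2,2)$\\
$E_8$ & $(3,2,8)$, $(4,3,3)$, $(5,2,4)$, $(6,5,5)$,\\
 & $(9,2,2)$, $(10,3,3)$, $(15,2,2)$\\ \hline\hline
\end{tabular}

\smallskip Table 1. Degrees, orders and heights of the generators.}
\end{center}

The minimality assertion of \cite[Theorem 1.3]{DZ} follows as well.

\begin{stmt}{Theorem 1.2}
Every presentation of $H^{\ast}(G/T)$ by homogeneous generators has at least
$n+m$ relations. For $G\ne E_8$ this bound is attained by \eqref{main}. For
$G=E_8$ it is attained after replacing $g_4,g_6,g_7$ by one polynomial
$\phi=cy_6^5-y_{10}^3+y_{15}^2+\beta$, with $c$ prime to $5$ and
$\beta\in\langle\omega_1,\dots,\omega_8\rangle$.
\end{stmt}

The difficulty lies in the exceptional groups, for which two methods have been
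used. Duan and Zhao find by computer the cohomology ring of a Grassmannian
$G/P$, and read Theorem 1.1 off the resulting polynomials. Toda \cite{T}
deduces the shape of a minimal presentation from the rings $H^{\ast}(G;\F_p)$,
which are themselves the outcome of long case by case work. His method was
carried out in \cite{TW,N1,N2}, and a further computation converts its
generators into Schubert classes \cite{KN}.

We begin instead with a presentation that is the same for all types. It has one
generator and one relation for each positive root, and the linear parts of the
relations form the matrix of $\ad X$, where $X$ is the sum of the simple root
vectors. The numbers $d_j$ and $p_j$ can therefore be found by linear algebra,
which in type $E$ comes down mostly to Newton's formulae in three variables.
Setting the weights to zero leaves the coordinate ring of a centralizer of $X$.
This is a Hopf algebra, which accounts for the form of the $g_j$.

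We quote only general facts on flag manifolds, Chevalley groups, Hopf algebras
and complete intersections, together with the classical cohomology ring of
$SO(2r+1)/U(r)$. Every calculation is displayed. The paper \cite{DZ} contains
explicit information beyond Theorem 1.1, namely reduced words for the $y_{d_j}$
and the coefficients of the relations (for instance $c=2$). We neither need nor
recover these.

Section 2 establishes the uniform presentation. Section 3 determines the
quotient of $H^{\ast}(G/T)$ by the weights, and Section 4 shows that its
generators can be taken to be Schubert classes. The theorems are proved in
Section 5, which ends with remarks on the sources of the ideas.

\section{The ring $H^{\ast}(G/T)$ as a complete intersection}

Put $R=R(G)=H^{\ast}(G/T)$. From now on degrees are halved, so that
$R_d=H^{2d}(G/T)$. The letters $\gamma,\delta$ denote positive roots,
$|\gamma|$ is the height of $\gamma$, and $N$ is the number of positive roots.
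Let $\gamma_1,\dots,\gamma_n$ be the simple roots in Bourbaki's order,
$\sigma_i$ the simple reflections, $w_0$ the longest element, and
$\nu_1,\dots,\nu_n$ the degrees of the basic invariants of $W$.

By Borel \cite{B}, $R\otimes\Q$ is the quotient of $\Q[\omega_1,\dots,\omega_n]$
by the ideal generated by the invariants of positive degree. Its Hilbert series
is $\prod(1-q^{\nu_i})/(1-q)^n$. The operator $\partial_i=(1-\sigma_i)/\gamma_i$
descends to $R\otimes\Q$, where it is linear over the $\sigma_i$--invariants.
By \cite{BGG,De}, $\partial_is_w$ equals $s_{w\sigma_i}$ if $w\sigma_i$ is
shorter than $w$, and is zero otherwise; moreover
$s_{w_0}=|W|^{-1}\prod\gamma$. In particular, if
$w=\sigma_{i_1}\cdots\sigma_{i_r}$ is reduced, the coefficient of $s_w$ in a
class $c$ is the constant term of $\partial_{i_1}\cdots\partial_{i_r}c$.

Let $\g$ be the Lie algebra over $\Z$ with Chevalley basis
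$X_\gamma,H_i,Y_\gamma$ \cite{St}. Here $X_\gamma$ and $Y_\gamma$ have weights
$\gamma$ and $-\gamma$, and the $H_i$ are the simple coroots. We abbreviate a
subscript $\gamma_i$ to $i$. Grade $\g=\bigoplus\g_d$ by height and put
\[X=X_1+\dots+X_n.\]
Let $U$ be the negative unipotent subgroup of the Chevalley group over $\Z$. For
any ordering of the positive roots, its points are uniquely the products
$u=\prod\exp(x_\gamma Y_\gamma)$. So its coordinate ring is the polynomial ring
$\Z[U]=\Z[x_\gamma]$, graded by $\deg x_\gamma=|\gamma|$. The grading and the
functions $x_i$ do not depend on the ordering. The formula
\begin{equation}\label{Ad}
\Ad(u^{-1})X=X+t+\sum v_\gamma Y_\gamma,\qquad t=\sum x_iH_i,
\end{equation}
defines homogeneous polynomials $v_\gamma\in\Z[U]$ of degree $|\gamma|+1$. Let
\[C=\Z[U]/\langle v_\gamma\rangle_{\gamma>0},\]
and let $Q=C_+/C_+^2$ be the graded group of indecomposables of $C$. The linear
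part of \eqref{Ad} is $[X,\sum x_\gamma Y_\gamma]$, so
\begin{equation}\label{Q}
Q_d=\coker\big((\ad X)^{\ast}:\g_{1-d}^{\ast}\to\g_{-d}^{\ast}\big),\qquad d\ge2.
\end{equation}
These groups are finite, because $\ad X$ is injective on $\g_{-d}$ by the
representation theory of the principal $\mathfrak{sl}_2$.

\begin{stmt}{Theorem 2.1}
There is an isomorphism of graded rings $C\cong R$ with $x_i\mapsto\omega_i$.
\end{stmt}

\begin{pf}
\textsl{Step 1: $C$ is a free abelian group.} Let $u$ be a common zero of the
$v_\gamma$ over an algebraically closed field of any characteristic. Take a
Bruhat decomposition $u=b\dot wb'$, with $b,b'$ in the positive Borel subgroup
$B$. Then $\Ad(\dot w^{-1})\Ad(b^{-1})X$ lies in the Lie algebra of $B$. Every
$X_i$ occurs in $\Ad(b^{-1})X$ with a nonzero coefficient, so all the roots
$w^{-1}\gamma_i$ are positive. Hence $w=1$ and $u\in B\cap U=\{1\}$.

The $v_\gamma$ therefore form a regular sequence over every field $\F$, and
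$C\otimes\F$ has the Hilbert series
$\prod(1-q^{|\gamma|+1})/(1-q^{|\gamma|})$. As this is independent of $\F$, the
group $C$ is free. Its top degree is $N$, and its rank is
$\prod(|\gamma|+1)/|\gamma|$.

\smallskip
\textsl{Step 2: $C\otimes\Q=R\otimes\Q$.} The groups \eqref{Q} are finite, so the
$x_i=\omega_i(t)$ generate $C\otimes\Q$. By Chevalley's restriction theorem, a
$W$--invariant form $f$ of positive degree extends to an invariant form on
$\g\otimes\Q$. In $C\otimes\Q$ we then have $f(t)=f(X+t)=f(X)=0$, by \eqref{Ad}.
Thus $\omega_i\mapsto x_i$ defines a surjection $R\otimes\Q\to C\otimes\Q$. It
is nonzero in degree $N$, hence injective by Poincar\'e duality.

We now regard $C$ and $R$ as lattices in one algebra. Each weight $\lambda$ is
identified with $\lambda(t)$, and $u$ denotes the tautological point of $U(C)$.

\smallskip
\textsl{Step 3: $\partial_iC\subset C$.} Order the roots with $\gamma_i$ last,
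so that $u=u'\exp(\omega_iY_i)$. For $c\in C$ one has
\[\Ad(\exp cY_i)(X+t)=X+t-cH_i+c\,(\gamma_i(t)-c)Y_i.\]
Hence $u\exp(-\gamma_i(t)Y_i)$ is again a zero of the $v_\gamma$. It defines an
endomorphism of $C$ which sends $\omega_i$ to $\omega_i-\gamma_i$ and fixes all
the other coordinates. This endomorphism agrees with $\sigma_i$ in degree one,
and so everywhere. Therefore
\begin{equation}\label{fix}
u=u'\exp(\omega_iY_i),\quad\text{where $\sigma_i$ fixes the coordinates of $u'$.}
\end{equation}
These coordinates and $\omega_i$ generate $C$, and each
$\partial_i(\omega_i^r)$ is an integral polynomial in the weights. The claim
follows.

\smallskip
\textsl{Step 4: $s_{w_0}\in C$.} Regard $v=(v_\gamma)$ and $x=(x_\gamma)$ as
columns, and write $v=Ax$ with a matrix $A$ over $\Q[U]$. The class of $\det A$
in $C\otimes\Q$ does not depend on the choice of $A$. To see this it suffices to
change one row, say row $\gamma$. Let $D$ be the resulting change in the
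determinant, and let $I=\langle v_\delta\rangle_{\delta\ne\gamma}\subset\Q[U]$.
By Cramer's rule every $x_\delta D$ lies in $I$. So $v_\gamma D\in I$, and
$D\in I$ by regularity. Since $A$ can be chosen over $\Z[U]$, the class of
$\det A$ belongs to $C$.

Euler's identity gives another choice,
$A_{\gamma\delta}=\frac{|\delta|}{|\gamma|+1}\,\partial v_\gamma/\partial x_\delta$.
Since $C$ has rank $|W|$, its determinant is $|W|^{-1}$ times the Jacobian of
$v$. In the Jacobian we may replace $\partial/\partial x_\delta$ by the left
invariant vector field $Y_\delta$, as this change is unitriangular with respect
to height. The derivative of \eqref{Ad} along $Y_\delta$ is
$[\Ad(u^{-1})X,Y_\delta]$, which over $C$ equals
$-\delta(t)Y_\delta+[X,Y_\delta]$. The resulting matrix is triangular, so
$\det A=\pm|W|^{-1}\prod\delta=\pm s_{w_0}$.

\smallskip
By Steps 3 and 4 all Schubert classes lie in $C$. By Step 3 the coefficients of
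an element of $C$ in the Schubert basis lie in $C_0=\Z$. Hence $C=R$.
\end{pf}

\begin{stmt}{Lemma 2.2}
Let $\Bbbk$ be $\Z$ or a field. Suppose that $R\otimes\Bbbk$ is generated by the
$\omega_i$ and by elements $z_1,\dots,z_r$ of positive degrees $b_1,\dots,b_r$.
Let $K$ be the kernel of $S=\Bbbk[\omega,z]\to R\otimes\Bbbk$. Then $K/S_+K$ is
a free $\Bbbk$--module, with a basis in the degrees
$\nu_1,\dots,\nu_n,b_1,\dots,b_r$.
\end{stmt}

\begin{pf}
If $\Bbbk$ is a field, $R\otimes\Bbbk$ is a finite dimensional complete
intersection by Theorem 2.1. This property is independent of the presentation
\cite[Theorem 2.3.3]{BH}. So $K$ is generated by a regular sequence of $n+r$
forms, and the Hilbert series determines their degrees. If $\Bbbk=\Z$, the
formation of $K/S_+K$ commutes with tensoring by any field, because $R$ is free.
Each graded piece thus has the same dimension over all fields, and so is free.
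\end{pf}

A connected subdiagram of the Dynkin diagram determines a $1$--connected simple
subgroup $L\subset G$ and a fibration $G/T\to G/P$, where $P=LT$. The fiber is
the complete flag manifold of $L$. The subring $H^{\ast}(G/P)\subset R$ is
spanned by the $s_w$ with $w$ shortest in its coset $wW_L$ \cite{BGG}.

\begin{stmt}{Lemma 2.3}
Restriction of functions from $U$ to $U_L$ induces a surjection $R(G)\to R(L)$,
whose kernel is the ideal generated by $H^{>0}(G/P)$.
\end{stmt}

\begin{pf}
The group $U_L$ fixes $X_i$ whenever $\gamma_i$ is outside the subdiagram, so the
map is defined. It agrees on the $\omega_i$ with restriction of cohomology
classes to the fiber. Both rings are torsion free and rationally generated by
the weights, so the two maps coincide. Now apply the Leray--Hirsch theorem.
\end{pf}

\section{The quotient of $H^{\ast}(G/T)$ by the weights}

Put $\A=\A(G)=R/\langle\omega_1,\dots,\omega_n\rangle$. It is finite in positive
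degrees, and its indecomposables are the groups $Q_d$, $d\ge2$. In this section
we prove that, with the data of Table~1,
\begin{equation}\label{A}
\A=\Z[z_d]/\langle p(d)z_d,\ z_d^{k(d)}\rangle,\qquad\deg z_d=d.
\end{equation}

\noindent\textbf{Example 3.1 (the classical groups).} For $SU(n+1)$ and $Sp(n)$
the manifold $G/T$ is an iterated projective bundle, so $\A=\Z$. For
$Spin(2r+1)$ and $Spin(2r+2)$ it is the flag bundle of the tautological vector
bundle on $SO(2r+1)/U(r)=SO(2r+2)/U(r+1)$. The cohomology of this base is
generated by Schubert classes $\tau_1,\dots,\tau_r$, subject to the relations
\[\tau_i^2+2\sum_{0<j<i}(-1)^j\tau_{i-j}\tau_{i+j}+(-1)^i\tau_{2i}=0
\qquad(\tau_i=0\text{ for }i>r),\]
and the Chern classes of the bundle are $\pm2\tau_i$; see \cite[\S86]{EKM}. The
group $H^2(G/T)$ is spanned by $\tau_1$ and the Chern roots. Hence
$\A=\Z[\tau_1,\dots,\tau_r]/\langle\tau_1,2\tau_i,\tau_i^2-\tau_{2i}\rangle$.
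This is \eqref{A} with $z_d=\tau_d$, as found by Marlin \cite{M}.\hfill$\square$

\bigskip

By \eqref{Ad} and Theorem 2.1, $\A$ is the coordinate ring of the subgroup scheme
$\{u\in U\mid\Ad(u)X=X\}$. It is thus a connected graded Hopf algebra, and the
surjection $\A(G)\to\A(L)$ given by Lemma 2.3 is a map of Hopf algebras.

\begin{stmt}{Lemma 3.2}
For every prime $p$ one has
$\A/p=\F_p[\zeta_1,\dots,\zeta_r]/\langle\zeta_j^{\kappa_j}\rangle$, where the
$\zeta_j$ are homogeneous and each $\kappa_j>1$ is a power of $p$. Each
$\kappa_j\deg\zeta_j$ is one of the numbers $\nu_i$ or $\deg\zeta_i$.
Consequently, if $d\ge2$ and $Q_d/p\ne0$, then some $p^ad$ with $a\ge1$ is one
of the $\nu_i$.
\end{stmt}

\begin{pf}
The first assertion is Borel's theorem on finite dimensional commutative
connected Hopf algebras \cite[Theorem 7.11]{MM}. The $\zeta_j^{\kappa_j}$
minimally generate the ideal obtained from the relations of $R/p$ by setting
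the weights to zero. So the second assertion follows from Lemma 2.2, and
iterating it gives the third.
\end{pf}

For the exceptional groups the degrees $\nu_i$ are
\[\begin{array}{lll}
G_2:\ 2,6;& F_4:\ 2,6,8,12;& E_6:\ 2,5,6,8,9,12;\\
\multicolumn{2}{l}{E_7:\ 2,6,8,10,12,14,18;}& E_8:\ 2,8,12,14,18,20,24,30.
\end{array}\]

We describe the roots of $E_n$ by means of the subalgebra $\mathfrak{gl}_n$
obtained by deleting $\gamma_2$. Write $ijk$ for
$\varepsilon_i+\varepsilon_j+\varepsilon_k$, with distinct indices in
$\{1,\dots,n\}$, and similarly for six indices. Then $\gamma_2=123$, and
$\gamma_1,\gamma_3,\dots,\gamma_n$ are the successive differences
$\varepsilon_{i+1}-\varepsilon_i$. The positive roots are
\begin{quote}
the $\varepsilon_j-\varepsilon_i$ with $i<j$, of height $j-i$;

the triples $ijk$, of height $i+j+k-5$;

the sextuples $i_1\cdots i_6$, of height $i_1+\dots+i_6-10\ge11$;

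for $n=8$, eight further roots of height at least $22$.
\end{quote}
If $|\gamma|\ge2$, then $[X,Y_\gamma]=\sum\pm Y_\delta$, summed over the roots
$\delta$ for which $\gamma-\delta$ is simple. We record this by writing
$\gamma\to\delta,\delta',\dots$.

\begin{stmt}{Lemma 3.3}
For $G=E_6,E_7,E_8$ one has $Q_d=\Z/p(d)$ if $d$ occurs in Table~1, and $Q_d=0$
for the other $d\ge2$.
\end{stmt}

\begin{pf}
The invariant form with $(X_\gamma,Y_\gamma)=1$ turns \eqref{Q} into
$Q_d=\g_d/[X,\g_{d-1}]$. Suppose first that $d=r+1\le10$, so that only the first
two kinds of roots occur.

The root vectors of the first kind span the strictly lower triangular matrices
acting on $\Z^n=\Z[\xi]/\langle\xi^n\rangle$. We have $X=J+X_{123}$, where $J$
is multiplication by $\xi$. The map $\ad J$ takes differences of consecutive
entries. It sends the $r$-th subdiagonal onto the next one, with kernel $\Z J^r$.

The root vectors of the second kind span the module $\Lambda^3\Z^n$, with
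$X_{123}=1\wedge\xi\wedge\xi^2$. Divide by the Vandermonde determinant. This
identifies $\Lambda^3\Z^n$ with the symmetric polynomials in
$\xi_1,\xi_2,\xi_3$ modulo the Schur functions with first part greater than
$n-3$. The latter span the ideal $\langle h_{n-2},h_{n-1},h_n\rangle$, where the
$h_r$ are the complete symmetric functions. The vector $X_{123}$ becomes $1$,
and the matrix $J^r$ acts as multiplication by $\pi_r=\xi_1^r+\xi_2^r+\xi_3^r$.

So $Q_{r+1}$ is the part of degree $r$ of this ring, modulo $\pi_r$ and the
multiples of $\pi_1$. Modulo $\pi_1$ the symmetric polynomials form $\Z[a,b]$,
where $\prod(\xi-\xi_i)=\xi^3-a\xi-b$. Therefore
\[Q_{r+1}=\big(\Z[a,b]/\langle h_{n-2},h_{n-1},h_n,\pi_r\rangle\big)_r,
\qquad\deg a=2,\ \deg b=3.\]
The recursion $h_r=ah_{r-2}+bh_{r-3}$ and Newton's formulae give
\begin{align*}
h_4,\dots,h_8&=a^2,\ \ 2ab,\ \ a^3+b^2,\ \ 3a^2b,\ \ a^4+3ab^2;\\
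\pi_2,\dots,\pi_7&=2a,\ \ 3b,\ \ 2a^2,\ \ 5ab,\ \ 2a^3+3b^2,\ \ 7a^2b.
\end{align*}
We may omit $\pi_r$ for $r\ge n$, because $J^n=0$. Clearly $Q_2=0$. For $E_6$
the ring $\Z[a,b]/\langle a^2,2ab,b^2\rangle$ is spanned by $1,a,b,ab$, and
$\pi_2,\pi_3,\pi_5$ leave $Q_3=\Z/2$, $Q_4=\Z/3$, $Q_6=0$. For $E_7$ and $E_8$ we
obtain:
\[\begin{array}{c|l|l|c|l|c}
\hline\hline
d&\text{generators}&\text{relations for }E_7&Q_d&\text{relations for }E_8&Q_d\\ \hline
3&a&2a&\Z/2&2a&\Z/2\\
4&b&3b&\Z/3&3b&\Z/3\\
5&a^2&2a^2&\Z/2&2a^2&\Z/2\\
6&ab&2ab,\ 5ab&0&5ab&\Z/5\\
7&a^3,\ b^2&a^3+b^2,\ 2a^3+3b^2&0&a^3+b^2,\ 2a^3+3b^2&0\\
8&a^2b&2a^2b,\ 3a^2b&0&3a^2b,\ 7a^2b&0\\
9&a^4,\ ab^2&2ab^2,\ a^4+ab^2&\Z/2&a^4+ab^2,\ a^4+3ab^2&\Z/2\\
10&a^3b,\ b^3&2a^3b,\ a^3b+b^3,\ 3a^3b&0&a^3b+b^3,\ 3a^3b&\Z/3\\ \hline\hline
\end{array}\]

For $d\ge11$, Lemma 3.2 leaves only $G=E_8$ with $d=12$ or $15$, and shows that
$Q_d$ is then a $2$--group. The roots of height $12$ give
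\begin{equation}\label{twelve}
\begin{gathered}
278\to178,268;\qquad368\to268,358,367;\qquad458\to358,457;\\
467\to367,457;\qquad123457\to123456,457.
\end{gathered}
\end{equation}
The first root of each list occurs in no later list. Hence $\ad X$ is injective
on $\g_{-12}/2$, and $Q_{12}=0$. The roots of height $15$ give
\begin{gather*}
124567\to123567;\qquad578\to478,568;\\
123568\to568,123468,123567;\qquad123478\to123468,478.
\end{gather*}
This is a $4\times4$ matrix whose determinant has exactly two nonzero terms,
each equal to $\pm1$. The determinant is nonzero because $Q_{15}$ is finite. So
$Q_{15}=\Z/2$.
\end{pf}

\begin{stmt}{Lemma 3.4}
There are ring surjections $\A(Spin(8))\to\A(G_2)$ and $\A(E_6)\to\A(F_4)$ which
are bijective on indecomposables.
\end{stmt}

\begin{pf}
Let $\widetilde G$ be the larger group of the pair, $G$ the smaller, and
$\theta$ the diagram automorphism of order $3$ or $2$. We use the folding
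construction \cite[\S7.9]{K2}: $\theta$ permutes a suitable Chevalley basis of
$\widetilde\g$, the vectors in one orbit commute, and the orbit sums are a
Chevalley basis of $\g$. Thus $U$ is a closed subgroup scheme of $\widetilde U$,
and both algebras have the same element $X$. This gives the surjections.

The dual of $\g_{-d}$ is the group of $\theta$--coinvariants of the dual of
$\widetilde\g_{-d}$. By \eqref{Q}, $Q_d(G)$ is then the group of coinvariants of
$Q_d(\widetilde G)$. Now $\theta$ acts trivially on $Q_3=\Z/2$. It also fixes the
generator $-b=(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$ of $Q_4(E_6)$. Indeed
this is the class of the root vector $1\wedge\xi^2\wedge\xi^4$, whose root
$135=\gamma_2+\gamma_3+\gamma_4+\gamma_5$ is fixed by $\theta$.
\end{pf}

Let $G$ be exceptional. By Lemmas 3.3 and 3.4, the generators of $\A/p$ in
Lemma~3.2 are elements $z_d$, one for each $d$ in Table~1 with $p(d)=p$. None
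of these $d$ is divisible by $p$. So the height of $z_d$ (the least exponent
that kills it) is a power $\kappa>1$ of $p$ for which $\kappa d$ is one of the
$\nu_i$. This forces $\kappa=k(d)$, except when $d=3$. There it allows
$\kappa\in\{2,4\}$ for $F_4,E_6,E_7$, and $\kappa\in\{4,8\}$ for $E_8$. In view
of the surjections $\A(E_7)\to\A(E_6)\to\A(F_4)$, the next lemma shows that
$\kappa=k(3)$ in these cases too.

\begin{stmt}{Lemma 3.5}
One has $z_3^2=0$ in $\A(E_7)/2$, and $z_3^4\ne0$ in $\A(E_8)/2$.
\end{stmt}

\begin{pf}
We work modulo $2$. By an \textsl{$r$--jet} we mean a point of $U$ given by a
surjective graded homomorphism $\Z[U]\to\F_2[s]/\langle s^{r+1}\rangle$, where
$\deg s=3$. By Lemma 3.2, $z_3^r\ne0$ if and only if some $r$--jet fixes $X$.

For $E_7$ take $r=2$ and $L=Spin(8)$, with highest root $\rho=145$. For $E_8$
take $r=4$ and $L=Spin(14)$, with highest root $\rho=178$. In both cases
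$|\rho|=3r-1$, and $z_3^{r-1}\ne0=z_3^r$ in $\A(L)$ by Example 3.1. So some
$r$--jet $u_0$ of $U_L$ fixes $X$ modulo $s^r$, but none fixes it exactly. By
homogeneity $\Ad(u_0^{-1})X=X+s^rY_\rho$. The $r$--jets of $U$ congruent to
$u_0$ modulo $s^r$ are the points $u_1=u_0(1+s^rY)$ with $Y\in\g_{-3r}$, and
\[\Ad(u_1^{-1})X=X+s^r(Y_\rho+[X,Y]).\]
For $E_8$, \eqref{twelve} gives $[X,Y_{278}+Y_{368}+Y_{458}+Y_{467}]=Y_{178}$.
Hence $z_3^4\ne0$.

For $E_7$ only one $1$--jet fixes $X$, since $Q_3=\Z/2$. So $z_3^2\ne0$ would
imply $Y_{145}\in[X,\g_{-6}]$. The roots of height $6$ are
$\varepsilon_7-\varepsilon_1$, whose image involves no triple, and four triples.
The triples occurring in the images of these four are
\[137\to127,136;\quad146\to136,145;\quad236\to136,235;\quad245\to145,235.\]
Thus every element of $[X,\g_{-6}]$ involves an even number of triples, whereas
$Y_{145}$ involves one.
\end{pf}

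\begin{stmt}{Theorem 3.6}
Formula \eqref{A} holds for every $G$.
\end{stmt}

\begin{pf}
By Example 3.1 we may assume that $G$ is exceptional. We have shown that
\eqref{A} holds modulo each prime. It remains to see that $p$ kills the
$p$--primary part of $\A_+$, for then $\A_+$ is the direct product of the ideals
$(\A/p)_+$.

Lift the generators of $\A/p$ to $p$--primary elements $z_d\in\A$. They generate
the $p$--primary part of $\A_+$, and we prove $pz_d=0$ by induction on $d$. As
$Q_d=\Z/p$, the element $pz_d$ is an integral combination of monomials in the
$z_c$ with $c<d$. By induction the $p$--primary part of $\A_+$ embeds in $\A/p$
in degrees less than $d$, so $z_c^{k(c)}=0$ whenever $k(c)c<d$. Also
$k(c)c\ne d$, since $p$ does not divide $d$. We therefore need only monomials
with exponents less than the $k(c)$. These are linearly independent in $\A/p$,
so their coefficients are divisible by $p$. Since $p$ kills each of them,
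$pz_d=0$.
\end{pf}

\section{Schubert classes as generators}

\begin{stmt}{Theorem 4.1}
The generators in \eqref{A} can be taken to be the images of Schubert classes $y_d$.
\end{stmt}

\begin{pf}
For the classical groups this is Example 3.1. In general it suffices to find
Schubert classes $y_d$ which generate $Q_d$ and satisfy
$p(d)y_d=y_d^{k(d)}=0$ in $\A$. Indeed, $z_d\mapsto y_d$ is then a surjective
endomorphism of $\A$, and so an automorphism.

If $\A_d$ has order $p(d)$, any Schubert class generating $Q_d$ will do. Among
the exceptional groups this leaves only $G=E_8$ and $d=6,9,10,15$. There the
decomposable part of $\A_d$ is the $\F_2$--vector space with basis
\[z_3^2;\qquad z_3^3;\qquad z_5^2;\qquad z_3^5,\ z_5^3,\ z_3^2z_9,\]
respectively. Every element of $\A_{15}$ is killed by $2$ and has square zero,
which settles $d=15$.

Let $L=Spin(14)$ be obtained by deleting $\gamma_1$, so that
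$\A(L)=\Z[\tau_3,\tau_5]/\langle2\tau_3,2\tau_5,\tau_3^4,\tau_5^2\rangle$. The
surjection $\A\to\A(L)$ sends $z_3,z_5$ to $\tau_3,\tau_5$. For $d=6,9,10$ we
have $Q_d(L)=0$. By Lemma 2.3, some Schubert class on $G/P$ then generates
$Q_d$, and it maps to zero in $\A(L)$. Choose $y_6$ and $y_9$ in this way.

\smallskip
\textsl{The case $d=6$.} In $\A(L)$ the image of $z_6$ is zero and that of
$z_3^2$ is not. So $y_6$ is a nonzero multiple of $z_6$, as required.

\smallskip
\textsl{The case $d=9$.} Here $2y_9=0$ and $y_9^2\in\{0,z_3^6\}$. The Hopf
algebra map $\A/2\to\A(L)/2$ kills $y_9$ and is injective in lower degrees.
Hence $y_9$ is primitive, and so is $y_9^2$. But the coproduct of $z_3^6$
contains the nonzero term $z_3^4\otimes z_3^2$. Therefore $y_9^2=0$.

\smallskip
\textsl{The case $d=10$.} We need a Schubert class of order $3$ in
$\A_{10}=\Z/6$. Index the Schubert classes $s_w$ on $G/P$ by the weights
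$\mu=w\omega_1$. The weights in degree $r+1$ are the $\sigma_i\mu$, for $\mu$ in
degree $r$ with $\mu(H_i)>0$. Write $2\bar45$ for $\omega_2-\omega_4+\omega_5$,
and so on. Applied to a coordinate $1$, the reflection $\sigma_i$ changes its
sign and adds $1$ to the neighboring coordinates. This gives
\[\begin{array}{c|l}
\hline\hline
0,1,2,3&1;\quad\bar13;\quad\bar34;\quad2\bar45\\
4&\bar25,\quad2\bar56\\
5&\bar24\bar56,\quad2\bar67\\
6&3\bar46,\quad\bar24\bar67,\quad2\bar78\\
7&1\bar36,\quad3\bar45\bar67,\quad\bar24\bar78,\quad2\bar8\\
8&\bar16,\quad1\bar35\bar67,\quad3\bar57,\quad3\bar45\bar78,\quad\bar24\bar8\\
9&\bar15\bar67,\quad1\bar34\bar57,\quad1\bar35\bar78,\quad3\bar56\bar78,\quad3\bar45\bar8\\
10&\bar14\bar57,\quad\bar15\bar78,\quad12\bar47,\quad1\bar34\bar56\bar78,\quad
1\bar35\bar8,\quad3\bar68,\quad3\bar56\bar8\\ \hline\hline
\end{array}\]

Take an admissible lattice in the irreducible representation with highest weight
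$\omega_1$. Each listed $\mu$ is an extremal weight, so its weight space has a
single generator $\eta_\mu$. Put $\eta=\eta_{\omega_1}$. All coordinates in the
table are $0$ or $\pm1$. Hence $Y_i\eta_\mu$ generates the weight space of
$\sigma_i\mu$ if $\mu(H_i)=1$, it is zero otherwise, and always
$Y_i^2\eta_\mu=0$. By \eqref{fix},
\[\partial_i(u\eta_\mu)=\partial_i(u'\eta_\mu+\omega_iu'Y_i\eta_\mu)
=u'Y_i\eta_\mu=uY_i\eta_\mu.\]
So for any reduced word $w=\sigma_{i_1}\cdots\sigma_{i_r}$ with $r\le10$, the
coefficient of $s_w$ in $u\eta$ is $Y_{i_1}\cdots Y_{i_r}\eta$. We use the
nonzero vectors of this form to fix the signs of the $\eta_\mu$. Then
\begin{equation}\label{minor}
u\eta=\sum_\mu s_\mu\eta_\mu+(\text{terms of degree}>10),
\end{equation}
and $X_i\eta_\mu$ equals $\eta_{\sigma_i\mu}$ if $\mu(H_i)=-1$ and is zero
otherwise.

Let $c_1,\dots,c_7\in\A_{10}$ be the classes in the last row of the table. Over
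$\A$ we have $Xu\eta=uX\eta=0$. The five weights in degree $9$ thus give the
relations (instances of Chevalley's formula)
\[c_1+c_2=c_1+c_3+c_4=c_2+c_4+c_5=c_4+c_6+c_7=c_5+c_7=0.\]
All the $c_i$ are therefore combinations of $c_1$ and $c_4$, and
\[c_3=-c_1-c_4,\qquad c_6=c_1-2c_4.\]
Modulo decomposables $u\eta$ equals $\eta+\sum x_\gamma Y_\gamma\eta$. By
\eqref{minor}, a class $s_\mu$ of positive degree is decomposable unless
$\omega_1-\mu$ is a root. For $\mu=\bar14\bar57$ it is not a root, since it takes
the value $2$ on $H_1$ and differs from $\gamma_1$. Hence $c_1\in\{0,z_5^2\}$,
and $c_4$ generates $Q_{10}$. If $c_1=0$, then $c_6$ has order $3$. If
$c_1=z_5^2$, then one of $c_3,c_4$ has order $3$.
\end{pf}

\section{Proofs of Theorems 1.1 and 1.2}

\begin{pf}[Proof of Theorem 1.1]
Take the Schubert classes $y_d$ of Theorem 4.1. There is one for each nonzero
group $Q_d$ with $d\ge2$, and it generates that group. So together with the
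weights they form a smallest homogeneous generating set of $R$, and their number
is $m$.

Let $K$ be the kernel of $S=\Z[\omega,y]\to R$. By Lemma 2.2 the group
$M=K/S_+K$ is free of rank $n+m$, and any homogeneous elements of $K$ which span
$M$ generate the ideal $K$. Setting the weights to zero maps $K$ onto the ideal
$\overline K=\langle p(d)y_d,y_d^{k(d)}\rangle$ of $\overline S=\Z[y]$. It maps
$M$ onto
\[\overline M=\overline K/\overline S_+\overline K
=\bigoplus_d\Z\cdot[p(d)y_d]\ \oplus\ \bigoplus_d\Z/p(d)\cdot[y_d^{k(d)}].\]
It also maps $S_+K$ onto $\overline S_+\overline K$. Hence, for homogeneous
$h\in\overline K$:
\begin{quote}
$(\ast)$ an element of $M$ of the same degree which maps to $[h]$ has a
homogeneous representative $h+\beta\in K$ with
$\beta\in\langle\omega_1,\dots,\omega_n\rangle$.
\end{quote}

By Table~1 the $2m$ summands of $\overline M$ lie in distinct degrees, with one
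exception: for $E_8$ three of them lie in degree $30$. In every other degree $r$
the group $\overline M_r$ is $0$, $\Z$, $\Z/2$ or $\Z/3$, so its generator is
unique up to sign. We can therefore choose a basis of $M_r$ in which one element
maps to the displayed generator, if there is one, and the others map to zero.
By $(\ast)$ the first is represented by a polynomial of the form $f_j$ or $g_j$,
and the others by polynomials $e_i\in\langle\omega_1,\dots,\omega_n\rangle$. For
$G\ne E_8$ this proves \eqref{main}, with $k=(n+m)-2m=n-m$.

For $G=E_8$, Lemma 2.2 gives $M_{30}=\Z\phi$ for some $\phi$, which maps to a
generator of $\overline M_{30}=\Z/30$. The classes $[y_6^5]$, $[y_{10}^3]$ and
$[y_{15}^2]$ are the images of $a_4\phi$, $a_6\phi$ and $15\phi$, for some
$a_4\in\{\pm6,\pm12\}$ and $a_6=\pm10$. These three multiples span $M_{30}$,
because $\gcd(a_4,a_6,15)=1$. By $(\ast)$ they are represented by polynomials
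$g_4,g_6,g_7$ of the required form. There are now $n+m+2$ relations, so
$k=n-m+2$.
\end{pf}

\begin{pf}[Proof of Theorem 1.2]
Since $R\otimes\Q$ has Krull dimension zero, every presentation of $R$ has at
least as many relations as generators. This gives the bound $n+m$, which is
attained by representatives of a basis of $M$. For $E_8$, choose the sign of
$\phi$ so that its image has the component $-[y_{10}^3]$, and apply $(\ast)$.
\end{pf}

\noindent\textbf{Remark 5.1.} The $v_\gamma$ are the equations of the zero scheme
of the vector field defined by $X$ on the flag variety. With complex
coefficients Theorem 2.1 is a case of a theorem of Akyildiz and Carrell
\cite{AC}, which builds on work of Carrell and Lieberman; see \cite{HR} for
equivariant extensions. We know of no reference for the integral statement. An
analogue for the homology of the loop group, in terms of a centralizer in the
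dual group, is due to Yun and Zhu \cite{YZ}. The relation between the Jacobian
and $\det A$ in Step 4 is classical \cite{SS}. Expressing Schubert classes by
matrix coefficients, as in \eqref{minor}, is familiar from D.~Peterson's
unpublished lectures on quantum cohomology.

\bigskip

\noindent\textbf{Remark 5.2.} By Grothendieck \cite{G}, $\A(G)$ is the Chow ring
of the complexification of $G$. The statements of Theorems 3.6 and 4.1 are known
from \cite{M,KN,DZ}. Comparing the Hopf algebra $\A/p$ with the degrees of $W$,
as in Lemma 3.2, is an idea of Kac \cite{K}. The elementary divisors of $\ad X$
were calculated by Springer \cite{Sp}, and the same matrices occur in Juteau's
work on the minimal nilpotent orbit \cite{J}. The subgroup of type $A_{n-1}$ in
$E_n$ is also the basic tool in \cite{TW,DZ}. The assembly of the relations in
this section is close in spirit to Toda's \cite{T}.

\end{document}
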